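\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newenvironment{subproof}{\begin{proof}\renewcommand{\qedsymbol}{$\Diamond$}}{\end{proof}}

\title{A Short Proof of the Asymmetric Homomorphism Thresholds\\ for Graphs of Large Odd Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourneuf, Steiner, Thomass\'e and Wigderson proved that $\delta_{\hom}(\{C_3,C_5\},\{K_t\})=\frac1{3t}$ for all $t\ge3$, so that the threshold for triangle-free targets is $\frac19$, and they extended this to every odd girth. Their proof rests on the Borsuk--Ulam theorem and Szemer\'edi's Regularity Lemma. We give a short, self-contained proof of these results that uses neither.

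The lower bound is an explicit graph whose large chromatic number comes from Ramsey's theorem. For the upper bound, we group the vertices using the large eigenvalues of the adjacency matrix, and show that a $K_t$ in the resulting image produces $3t$ vertices with almost disjoint neighborhoods. The image has doubly exponential size, where the original proof gives a tower-type bound.
\end{abstract}

\section{Introduction}

A graph that avoids a fixed subgraph can be very complicated, but a large minimum degree often forces it to resemble a graph of bounded size. The basic example concerns triangle-free graphs on $n$ vertices. When the minimum degree is at least $(\frac13+\varepsilon)n$, their chromatic number is bounded \cite{T02}, and they even have bounded triangle-free homomorphic images \cite{L06}. A construction of Hajnal (see \cite{ES73}) shows that both statements fail below $\frac13$.

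For longer odd cycles the two conclusions separate. Recall that the \emph{odd girth} of a graph is the least length of an odd cycle in it, and is infinite for bipartite graphs. For graphs of odd girth at least $7$, any linear minimum degree bounds the chromatic number \cite{T07}, whereas the threshold for a bounded image of odd girth at least $7$ is $\frac15$ \cite{LS19,ES20}. The survey \cite{HL26} describes many related results.

Gishboliner, Hurley and Wigderson \cite{GHW} proposed to place different conditions on the graph and on its image. For families $\mathcal F_1,\mathcal F_2$ of forbidden subgraphs, let $\delta_{\hom}(\mathcal F_1,\mathcal F_2)$ be the infimum of those $c\in[0,1]$ for which a single finite $\mathcal F_2$-free graph receives a homomorphism from every $\mathcal F_1$-free graph $G$ of minimum degree at least $c|G|$. Here $|G|$ is the number of vertices of $G$. They showed that $\delta_{\hom}(\{C_3,C_5,C_7\},\{C_3\})=0$ and conjectured that $C_7$ could be omitted. Bourneuf, Steiner, Thomass\'e and Wigderson refuted this conjecture and found the exact value.

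\begin{theorem}[\cite{BSTW}]\label{thm:clique}
We have $\delta_{\hom}(\{C_3,C_5\},\{C_3\})=\frac19$. More generally, $\delta_{\hom}(\{C_3,C_5\},\{K_t\})=\frac1{3t}$ for every $t\ge3$.
\end{theorem}

They also treated larger odd girth. Throughout, $k\ge2$ is an integer and $g=2k-1$. We abbreviate
\[
\tau_g(H)=\delta_{\hom}\bigl(\{C_3,C_5,\dots,C_{g+2}\},\{C_3,C_5,\dots,C_{g-2},H\}\bigr).
\]
Thus the source has odd girth at least $g+4$, and the target is $H$-free and has odd girth at least $g$. In particular, $\tau_3(H)=\delta_{\hom}(\{C_3,C_5\},\{H\})$.

\begin{theorem}[\cite{BSTW}]\label{thm:positive}
If $H$ has odd girth at least $g$, then $\tau_g(H)>0$.
\end{theorem}

Call a graph \emph{$g$-tight} if its odd girth is $g$ and every two of its vertices lie on a common cycle of length $g$. The $3$-tight graphs are the cliques $K_t$ with $t\ge3$, so the next statement contains Theorem~\ref{thm:clique}.

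\begin{theorem}[\cite{BSTW}]\label{thm:tight}
If $\Gamma$ is $g$-tight, then $\tau_g(\Gamma)=\frac1{3|\Gamma|}$. This applies to each iterated generalized Mycielskian $\Gamma_{k-2}^t$ with $t\ge3$.
\end{theorem}

The graphs $\Gamma_{k-2}^t$ are defined in Section~\ref{sec:myc}. In \cite{BSTW} the formula is stated only for them, although tightness is all that the argument there needs.

The purpose of this paper is to give a simpler proof of all three theorems. To our knowledge, the only earlier proof is the original one. Its lower bound uses the Borsuk--Ulam theorem, compactness, fractional colorings and the universality of generalized Mycielskians. Its upper bound uses an almost dominating set, the degree form of the Regularity Lemma and an iterated refinement of partitions. We need only Ramsey's theorem and the diagonalization of symmetric matrices.

Two quantitative improvements come with the simplification. At relative minimum degree $\frac1{3|\Gamma|}+\varepsilon$, our target has size doubly exponential in a power of $|\Gamma|/\varepsilon$. For fixed $g$, our lower bound in Theorem~\ref{thm:positive} is inverse polynomial in $|H|$. For the symmetric problem with cliques, regularity was removed earlier by Oberkampf and Schacht \cite{OS20}, using random sampling; see also \cite{BCT25}.

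\subsection{Proof sketch}

Consider the value $\frac19$. For the lower bound we keep the layout of \cite{BSTW}: three bipartite pieces, each of relative minimum degree about $\frac13$, are linked through a small graph of large chromatic number. We take this small graph to be a shift graph, whose vertices are increasing tuples of integers. The dense part of each piece is built from the linear orders of these integers. Adjacency between a tuple and an order is decided by the position of the least entry of the tuple in that order. The degrees and the odd girth can then be read off directly.

For the upper bound, we color the vertices so that the numbers of walks of length $3$ and $4$ between two vertices are almost determined by their colors. We then map each vertex to the list of colors that it reaches by short walks. Suppose that $x_1,x_2,x_3$ are mapped to a triangle. Lifting this triangle from $x_i$ gives a walk of length $3$ to a vertex $x_i'$ of the same color. Let $y_i$ be a random neighbor of $x_i$. The nine vertices $x_i,x_i',y_i$ turn out to have almost disjoint neighborhoods, which is impossible above $\frac19$.

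\paragraph*{Attribution.}
Besides the theorems and the layout of the construction, we take from \cite{BSTW} the product coloring in Proposition~\ref{prop:construction} and the idea that each vertex of $\Gamma$ should account for $2+1$ neighborhoods. Shift graphs are due to Erd\H{o}s and Hajnal \cite{EH68}. Lemma~\ref{lem:shift} is a version of the fact that they are almost bipartite, proved by Erd\H{o}s, Hajnal and Szemer\'edi \cite{EHS82} (see also \cite{ARS22}). Shift hypergraphs were recently used for chromatic thresholds in \cite{Hyp26}. Lemma~\ref{lem:color} is a spectral relative of the weak regularity lemma \cite{FK99}, close to the similarity distance of Lov\'asz and Szegedy \cite{LS07}. The map in Lemma~\ref{lem:lift} is standard in the study of walk powers \cite{HT10,W19}. All these lemmas are proved below. Our contribution is to show that they suffice, chiefly through the proof of Proposition~\ref{prop:upper}.

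\section{Non-existence of homomorphisms}

We write $[R]=\{1,\dots,R\}$. Graphs are finite, and have no loops unless we say otherwise. We freely use that a closed odd walk is either a cycle or contains a shorter odd cycle.

\subsection{Generalized Mycielskians}\label{sec:myc}

This subsection only supplies the examples in the last sentence of Theorem~\ref{thm:tight}. Nothing else depends on it.

Let $P$ be the path $0,1,\dots,k-1$ with a loop at $k-1$, and let $F$ be a graph without isolated vertices. In the product $F\times P$, the vertices $(u,i)$ and $(v,j)$ are adjacent when $uv\in E(F)$ and $ij\in E(P)$. Identifying all vertices $(u,0)$ to one vertex $r$ gives the \emph{$(k-2)$-fold Mycielskian} $M(F)$ of Stiebitz \cite{S85}. Set $\Gamma_{k-2}^3=M(K_2)=C_g$ and $\Gamma_{k-2}^{t+1}=M(\Gamma_{k-2}^t)$. The following lemma condenses several from \cite{BSTW}.

\begin{lemma}\label{lem:myc}
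If $F$ is $g$-tight, then so is $M(F)$. Hence $\Gamma_{k-2}^t$ is $g$-tight for all $t\ge3$.
\end{lemma}

\begin{proof}
An odd cycle avoiding $r$ projects to a closed walk in $F$. An odd cycle through $r$ projects to a closed walk in $P$ that visits $0$ and uses the loop. In both cases its length is at least $g$. It therefore suffices to join any two vertices $(u,i),(v,j)$, with $0\le i\le j$, by two walks whose lengths add up to $g$.

In $F$, there are $u$--$v$ walks of lengths $a$ and $g-a$, where we may assume $a\equiv j-i\pmod 2$. In $P$, there are $i$--$j$ walks of lengths $j-i$ and $g-i-j$. Since walks can be prolonged by two steps, $M(F)$ has walks from $(u,i)$ to $(v,j)$ of lengths
\[
\max\{a,\,j-i\}\qquad\text{and}\qquad\max\{g-a,\,g-i-j\}.
\]
Also, $r$ is joined to $(u,i)$ by a walk of length $i$, and to $(v,j)$ by walks of lengths $j$ and $g-j$. This gives two more walks, of lengths $i+j$ and $g-j+i$. Now use the lengths $j-i$ and $g-j+i$ if $a\le j-i$, the lengths $i+j$ and $g-i-j$ if $a\ge i+j$, and the lengths $a$ and $g-a$ otherwise.
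\end{proof}

\subsection{Shift graphs}

The vertices of the \emph{shift graph} $S(R,m)$ are the increasing $m$-tuples from $[R]$. For all $a_1<\dots<a_{m+1}$ in $[R]$, it has an edge between $(a_1,\dots,a_m)$ and $(a_2,\dots,a_{m+1})$. Ramsey's theorem \cite{R30} states that, given $m$ and $C$, if $R$ is large enough then every $C$-coloring of the $m$-subsets of $[R]$ is constant on the $m$-subsets of some $(m+1)$-set. Hence $\chi(S(R,m))\to\infty$ as $R\to\infty$, for each fixed $m$.

Let $q\ge1$, let $m>2q$ be even, and let $R>m$. For a linear order $\pi$ on $[R]$, let $I_\pi$ be the set of vertices of $S(R,m)$ whose $\pi$-least entry occupies an even position $i$ with $q<i\le m-q$.

\begin{lemma}\label{lem:shift}
Each vertex of $S(R,m)$ lies in $I_\pi$ for exactly $(\frac12-\frac qm)R!$ orders $\pi$. No odd walk of length at most $q$ has both ends in the same set $I_\pi$. In particular, $S(R,m)$ has odd girth greater than $q$.
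\end{lemma}

\begin{proof}
For a random $\pi$, the position of the $\pi$-least entry of a fixed tuple is uniform on $[m]$, and $\frac m2-q$ positions are allowed. This gives the count.

Suppose that $x,x'\in I_\pi$ are joined by an odd walk of length at most $q$, and let $a,a'$ be their $\pi$-least entries. Each step of the walk moves every surviving entry by one position, and an entry can only disappear from position $1$ or $m$. So $a$ survives the walk and occupies an odd position in $x'$. By symmetry, $a'$ is an entry of $x$. Minimality now forces $a=a'$, although $a'$ occupies an even position in $x'$. This is a contradiction.

The last assertion is the case $x=x'$, since every vertex lies in some $I_\pi$.
\end{proof}

\subsection{A general construction}

\begin{proposition}\label{prop:construction}
Let $\Gamma$ be an $s$-vertex graph of odd girth at least $g$, let $\varepsilon>0$, and let $N\ge1$. There is a graph $G$ such that:
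\begin{itemize}
\item $G$ has minimum degree at least $(\frac1{3s}-\varepsilon)|G|$;
\item $G$ has odd girth at least $g+4$;
\item if $G$ has a homomorphism to a graph $J$ with $|J|\le N$, then so does $\Gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $q=g+2$. Choose a large even $m$, and then $R>m$ such that $S=S(R,m)$ has chromatic number greater than $N^s$. Let $X=V(S)$, let $Y$ be the set of the $R!$ linear orders on $[R]$, and let $Z$ be a set of $R!/2$ further vertices. Join each $\pi\in Y$ to all of $I_\pi\cup Z$. Take one copy $G_h$ of this bipartite graph for each $h\in V(\Gamma)$, and write $x_h$ for the copy of $x\in X$ in $G_h$. To obtain $G$, add the \emph{cross edges} $x_hx'_{h'}$ for all $xx'\in E(S)$ and $hh'\in E(\Gamma)$.

By Lemma~\ref{lem:shift}, every degree is at least $(\frac12-\frac qm)R!$. Since $|X|=\binom Rm\le R!/m$, we have $|G|\le s(\frac32+\frac1m)R!$. The ratio of these bounds tends to $\frac1{3s}$ as $m\to\infty$, which gives the first property.

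Suppose that $G$ has an odd cycle $C$ of length at most $g+2$, and that $p$ of its vertices lie in copies of $Y$. Exactly $2p$ edges of $C$ are not cross edges. The cross edges of $C$ therefore project to a closed odd walk in $\Gamma$, so there are at least $g$ of them, and $p\le1$. In particular, $C$ avoids the copies of $Z$. If $p=0$, then $C$ projects to a closed odd walk of length at most $q$ in $S$. If $p=1$, then deleting the vertex of $C$ that is a copy of some $\pi\in Y$ leaves a path, which projects to an odd walk of length $g$ in $S$ with both ends in $I_\pi$. Both cases contradict Lemma~\ref{lem:shift}.

Finally, let $\varphi\colon G\to J$ be a homomorphism with $|J|\le N$. Color $x\in X$ by the tuple $(\varphi(x_h))_{h\in V(\Gamma)}$. There are at most $N^s$ colors, so some edge $xx'$ of $S$ is monochromatic. For each $hh'\in E(\Gamma)$, the pair $\varphi(x_h)\varphi(x_{h'})=\varphi(x_h)\varphi(x'_{h'})$ is an edge of $J$. Thus $h\mapsto\varphi(x_h)$ is a homomorphism from $\Gamma$ to $J$.
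\end{proof}

\subsection{Proof of the lower bounds}

\begin{proposition}\label{prop:lower}
Let $\Gamma$ have odd girth at least $g$, and let $H$ be a subgraph of $\Gamma$. Suppose that every two distinct vertices of $H$ are joined in $\Gamma$ by an odd path of length at most $g-2$. Then $\tau_g(H)\ge\frac1{3|\Gamma|}$.
\end{proposition}

\begin{proof}
Let $c<\frac1{3|\Gamma|}$. Suppose that a finite graph $J$ of odd girth at least $g$ receives a homomorphism from every graph $G$ of odd girth at least $g+4$ and minimum degree at least $c|G|$. Proposition~\ref{prop:construction}, with $N=|J|$, gives a homomorphism $\Gamma\to J$. It is injective on $V(H)$, since otherwise $J$ would have a closed odd walk of length at most $g-2$. Hence $J$ is not $H$-free.
\end{proof}

\section{Existence of homomorphisms}

For vertices $x,y$ of an $n$-vertex graph, let $w_\ell(x,y)$ be the number of $x$--$y$ walks of length $\ell$, divided by $n^{\ell-1}$. For instance, $w_2(x,y)=|N(x)\cap N(y)|/n$. We need two lemmas, both valid for arbitrary graphs. Colorings in this section need not be proper.

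\begin{lemma}\label{lem:color}
Let $0<\eta<1$. Every graph has a vertex coloring $c$ with at most $(1+16/\eta)^{16/\eta^2}$ colors such that
\[
|w_\ell(x,y)-w_\ell(x',y')|\le\eta
\]
whenever $\ell\in\{3,4\}$, $c(x)=c(x')$ and $c(y)=c(y')$.
\end{lemma}

\begin{proof}
Let $B$ be the adjacency matrix divided by $n$, and let $a_x=\mathbf 1_{N(x)}/\sqrt n\in\mathbb R^n$. Then $w_\ell(x,y)=\langle a_x,B^{\ell-2}a_y\rangle$, and all vectors $a_x$ and $a_x-a_{x'}$ have Euclidean norm at most $1$.

The squares of the eigenvalues of $B$ add up to $\operatorname{tr}B^2\le1$. So $\|B\|\le1$, and the eigenvectors whose eigenvalues exceed $\eta/4$ in absolute value span a space $E$ of dimension at most $16/\eta^2$. By comparing volumes, a maximal $\frac\eta8$-separated subset of the unit ball of $E$ has at most $(1+16/\eta)^{\dim E}$ points. Color $x$ by one of these points that is nearest to the orthogonal projection of $a_x$ on $E$.

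If $c(x)=c(x')$, then the component of $a_x-a_{x'}$ in $E$ has norm at most $\eta/4$. Its other component has norm at most $1$ and lies in $E^\perp$, where $B$ has norm at most $\eta/4$. Hence $\|B(a_x-a_{x'})\|\le\eta/2$, and
\[
|w_\ell(x,y)-w_\ell(x',y)|=|\langle B(a_x-a_{x'}),B^{\ell-3}a_y\rangle|\le\eta/2 .
\]
In the same way, replacing $y$ by $y'$ changes the value by at most $\eta/2$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $c$ be a vertex coloring of a graph $G$ with $M$ colors. There is a surjective homomorphism $\varphi$ from $G$ to a graph $J$, possibly with loops, such that $|J|\le2^{(g+1)M}$ and the following holds. If $J$ has a walk of length $j\le g$ from $\varphi(x)$ to $\varphi(y)$, then $G$ has a walk of length $j$ from $x$ to a vertex of color $c(y)$.
\end{lemma}

\begin{proof}
Let $L_i(x)$ be the set of colors reached from $x$ by walks of length exactly $i$, and put $\varphi(x)=(L_0(x),\dots,L_g(x))$. The vertices and edges of $J$ are the images of those of $G$. For $i<g$, we have $L_i(v)\subseteq L_{i+1}(u)$ whenever $uv\in E(G)$, and hence whenever $\varphi(u)\varphi(v)\in E(J)$. Following the given walk backwards, we obtain $\{c(y)\}=L_0(y)\subseteq\dots\subseteq L_j(x)$.
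\end{proof}

\begin{proposition}\label{prop:upper}
Let $\Gamma$ be a $g$-tight graph on $s$ vertices, let $0<\varepsilon\le\frac12$, and put $\delta=\frac1{3s}+\varepsilon$. Every $n$-vertex graph $G$ of odd girth at least $g+4$ and minimum degree at least $\delta n$ has a homomorphism to a $\Gamma$-free graph $J$ of odd girth at least $g$, with
\[
|J|\le 2^{2^{(s/\varepsilon)^{O(1)}}}.
\]
\end{proposition}

The idea is as follows. A short walk between two vertices of $G$ rules out all short walks of the opposite parity between them. Lemma~\ref{lem:lift} provides such a pair of vertices from a walk in $J$, and Lemma~\ref{lem:color} passes the conclusion, approximately, to every pair with the same colors.

\begin{proof}
Put $\gamma=\varepsilon/(2s)$ and $\eta=\gamma^2\delta^4$, and note that $\gamma,\delta<1$. Take $c$ from Lemma~\ref{lem:color}, and then $\varphi\colon G\to J$ from Lemma~\ref{lem:lift}. Since $g\le s$, the size of $J$ is as stated.

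\begin{claim}\label{cl:transfer}
Suppose that $J$ has a walk of length $j$ from $\varphi(x)$ to $\varphi(y)$. Let $\ell\in\{3,4\}$ be such that $j+\ell$ is odd and at most $g+2$. Then $w_\ell(u,v)\le\eta$ whenever $c(u)=c(x)$ and $c(v)=c(y)$.
\end{claim}

\begin{subproof}
By Lemma~\ref{lem:lift}, $G$ has a walk of length $j$ from $x$ to some $y'$ of color $c(y)$. The odd girth of $G$ forces $w_\ell(x,y')=0$. Now apply Lemma~\ref{lem:color}.
\end{subproof}

\begin{claim}\label{cl:cs}
For all $u,v\in V(G)$, we have $w_4(u,v)\ge\delta^2w_2(u,v)^2$.
\end{claim}

\begin{subproof}
Let $W=N(u)\cap N(v)$. Count the walks $u\,a\,z\,b\,v$ with $a,b\in W$ according to $z$. By the Cauchy--Schwarz inequality,
\[
n^3w_4(u,v)\ge\sum_z|N(z)\cap W|^2\ge\frac1n\Bigl(\sum_z|N(z)\cap W|\Bigr)^2\ge\frac{(\delta n|W|)^2}{n}.\qedhere
\]
\end{subproof}

Claim~\ref{cl:cs} gives $w_4(x,x)\ge\delta^4>\eta$ for every $x$. So, by Claim~\ref{cl:transfer}, $J$ has no closed odd walk of length at most $g-2$. Thus $J$ is loopless and has odd girth at least $g$.

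Suppose that $\varphi(x_1),\dots,\varphi(x_s)$ are the vertices of a copy of $\Gamma$ in $J$. Each $\varphi(x_i)$ lies on a cycle of length $g$, so Lemma~\ref{lem:lift} gives a walk of length $g$ from $x_i$ to a vertex $x_i'$ with $c(x_i')=c(x_i)$. For each $i$, independently, choose a uniformly random neighbor $y_i$ of $x_i$.

\begin{claim}\label{cl:disjoint}
Any two of the $3s$ terms of the list $x_1,x_1',y_1,\dots,x_s,x_s',y_s$ have at most $\gamma n$ common neighbors in expectation.
\end{claim}

\begin{subproof}
The vertices $x_i$ and $x_i'$ have no common neighbor, since $G$ has no closed walk of length $g+2$.

Let $u\in\{x_i,x_i'\}$ and $v\in\{x_j,x_j'\}$. By tightness, $\varphi(x_i)$ and $\varphi(x_j)$ are joined by an even walk of length at most $g-1$ (of length $0$ if $i=j$). If $i\ne j$, they are also joined by an odd walk of length at most $g-2$. Claim~\ref{cl:transfer} gives
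\[
w_3(u,v)\le\eta\quad\text{for all }i,j,\qquad\qquad w_4(u,v)\le\eta\quad\text{for }i\ne j.
\]
Using Claim~\ref{cl:cs} in the first line, and writing $d(\cdot)$ for the degree, we deduce that
\begin{align*}
w_2(u,v)&\le\frac{\sqrt{w_4(u,v)}}{\delta}\le\frac{\sqrt\eta}{\delta}&&\text{for }i\ne j,\\
\mathbb E\,w_2(y_i,v)&=\frac{n}{d(x_i)}\,w_3(x_i,v)\le\frac\eta\delta&&\text{for all }i,j,\\
\mathbb E\,w_2(y_i,y_j)&=\frac{n^2}{d(x_i)d(x_j)}\,w_4(x_i,x_j)\le\frac\eta{\delta^2}&&\text{for }i\ne j.
\end{align*}
All three bounds are at most $\gamma$.
\end{subproof}

The size of a union is at least the sum of the sizes minus the sum of the pairwise intersections. Apply this to the $3s$ neighborhoods in Claim~\ref{cl:disjoint}, divide by $n$, and take expectations. We get
\[
1\ge3s\delta-\binom{3s}2\gamma\ge1+3s\varepsilon-\frac94s\varepsilon>1,
\]
a contradiction. Hence $J$ is $\Gamma$-free.
\end{proof}

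It remains to assemble the theorems.

\begin{proof}[Proof of Theorems~\ref{thm:clique}, \ref{thm:positive} and \ref{thm:tight}]
Let $\Gamma$ be $g$-tight. Proposition~\ref{prop:lower} applies with $H=\Gamma$ and gives $\tau_g(\Gamma)\ge\frac1{3|\Gamma|}$. For fixed $\varepsilon$, only finitely many graphs $J$ arise in Proposition~\ref{prop:upper}, up to isomorphism. Their disjoint union has odd girth at least $g$, and it is $\Gamma$-free because $\Gamma$ is connected. It therefore serves as a single target, and $\tau_g(\Gamma)\le\frac1{3|\Gamma|}$. Together with Lemma~\ref{lem:myc}, this proves Theorem~\ref{thm:tight}. Theorem~\ref{thm:clique} is the case $g=3$, $\Gamma=K_t$.

For Theorem~\ref{thm:positive}, form $\Gamma$ from $H$ by joining every two distinct nonadjacent vertices with a new path of length $g-2$. A cycle that uses a new edge contains a whole new path and at least one more edge. Its length is at least $g-1$, and hence at least $g$ if it is odd. So $\Gamma$ has odd girth at least $g$, and Proposition~\ref{prop:lower} yields
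\[
\tau_g(H)\ge\frac1{3\bigl(|H|+(g-3)\binom{|H|}2\bigr)}>0.\qedhere
\]
\end{proof}

\end{document}
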